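\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\usepackage[T1]{fontenc}

\title[BJ orthogonality on arbitrary $C^\ast$-algebras]{Isomorphisms of Birkhoff-James orthogonality on arbitrary $C^\ast$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\ph}{ph}
\newcommand{\A}{\mathcal A}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\M}{\mathcal M}
\newcommand{\hA}{\widehat{\mathcal A}}
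\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We determine all surjections from an arbitrary complex $C^*$-algebra onto an arbitrary complex Banach space which preserve Birkhoff-James orthogonality in both directions. Unless the algebra is $\CC\oplus\CC$, they are linear or conjugate-linear isometries up to a phase and a positive weight on the spectrum. Consequently, this relation alone determines every $C^*$-algebra, up to isometry, among all complex Banach spaces.
\end{abstract}

\maketitle

\section{Introduction}

Even in the absence of an inner product, one may call a vector $x$ perpendicular to a vector $y$ when adding a multiple of $y$ can never shorten $x$, that is, when
$$\|x+\lambda y\|\ge\|x\|\qquad\text{for all }\lambda\in\CC.$$
This is Birkhoff-James (BJ) orthogonality, written $x\perp y$. A bijection between normed spaces which preserves it in both directions is called a \emph{BJ isomorphism}. Neither linearity nor continuity is assumed.

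Linear preservers are completely understood. By Koldobsky~\cite{Kol} for real scalars, and by Blanco and Turn\v sek~\cite{BT} in general, a linear map between normed spaces which takes BJ orthogonal pairs to BJ orthogonal pairs is a scalar multiple of an isometry. Nonlinear BJ isomorphisms between smooth spaces of dimension at least three also come from isometries; see \cite{AGKRZ,IT}. Without smoothness this can fail, and there are BJ isomorphic real Banach spaces which are not isometric~\cite{TanReal}.

For $C^*$-algebras, two cases have been settled. Tanaka showed that BJ orthogonality detects commutativity~\cite{TanAb} and that BJ isomorphisms between abelian $C^*$-algebras are weighted composition maps whose weights depend on the argument~\cite{Tan2}. In finite dimensions, Kuzma and Singla~\cite{KSi} proved that BJ isomorphic $C^*$-algebras are isomorphic. Kuzma and Stefanovi\'c~\cite{KSt} then showed that, for finite-dimensional algebras without abelian summand, every BJ isomorphism is a real-linear isometry up to a phase and a positive central factor. For a different relation, the strong BJ orthogonality, the isomorphisms between compact $C^*$-algebras were found in~\cite{KST}. We know of no earlier description of BJ isomorphisms on an infinite-dimensional noncommutative $C^*$-algebra.

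Here we treat all $C^*$-algebras, and we do not require the target to be a $C^*$-algebra. Throughout, all spaces are complex, $\A$ is a nonzero, possibly nonunital, $C^*$-algebra, and $\TT$ is the unit circle. Let $\hA$ be the spectrum of $\A$; we fix one irreducible representation $\pi\colon\A\to B(H_\pi)$ in each equivalence class. Writing $a_\pi:=\pi(a)$, we regard $\A$ as a subalgebra of the algebra $\M$ of all bounded families in $\prod_\pi B(H_\pi)$. A \emph{weight} is any function $P\colon\hA\to(0,\infty)$. For $a\in\A$ we put
$$Pa:=(P(\pi)a_\pi)_{\pi\in\hA},\qquad N(a):=\{\pi\in\hA;\;\|a_\pi\|=\|a\|\}.$$

\begin{theorem}\label{thm:main}
Let $\A$ be a $C^*$-algebra not isomorphic to $\CC\oplus\CC$, let $\X$ be a Banach space, and let $\Phi\colon\A\to\X$ be a surjection. The following are equivalent.
\begin{itemize}
\item[(i)] For all $a,b\in\A$ we have $a\perp b$ if and only if $\Phi(a)\perp\Phi(b)$.
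\item[(ii)] There exist a linear or conjugate-linear surjective isometry $\Psi\colon\A\to\X$, a function $\gamma\colon\A\to\TT$, and weights $P_a$ with $P_aa\in\A$ and $N(P_aa)=N(a)$, such that
\begin{equation}\label{eq:main}
\Phi(a)=\Psi\bigl(\gamma(a)P_aa\bigr),\qquad a\in\A.
\end{equation}
\end{itemize}
If $\A$ is unital, the completeness of $\X$ need not be assumed.
\end{theorem}

\begin{remark}
If $\dim\A<\infty$, then weights are just positive-definite central elements, and we recover \cite[Theorem~1.1]{KSt}. Even in this case more is obtained: abelian summands are allowed, and $\Psi$ is linear or conjugate-linear on the whole algebra rather than merely real-linear. The latter is what makes the converse true. For instance, the real-linear isometry $(A,B)\mapsto(A,\overline B)$ of $M_2(\CC)\oplus M_2(\CC)$ takes the orthogonal pair $(I,I)$, $(iI,-iI)$ to a nonorthogonal one.
\end{remark}

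The hypotheses are sharp. In the last section we describe the additional maps which exist on $\CC\oplus\CC$, and we show that completeness cannot be dropped for nonunital algebras. The classification of the spaces themselves has no exception.

\begin{corollary}\label{cor:class}
A Banach space is BJ isomorphic to a $C^*$-algebra $\A$ if and only if it is linearly isometric to $\A$. In particular, two $C^*$-algebras are BJ isomorphic if and only if they are Jordan $\ast$-isomorphic.
\end{corollary}

On $M_n(\CC)$ the weights reduce to scalars \cite[Theorem~1.2]{KSt}. We can say exactly when this happens. Recall that $\A$ is \emph{prime} if the product of any two nonzero closed ideals is nonzero. Examples are $B(H)$, all factors, and all simple $C^*$-algebras.

\begin{corollary}\label{cor:prime}
A $C^*$-algebra $\A$ is prime if and only if every BJ isomorphism $\A\to\A$ has the form $a\mapsto\lambda(a)\Psi(a)$, with $\lambda\colon\A\to\CC\setminus\{0\}$ and $\Psi$ a linear or conjugate-linear surjective isometry.
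\end{corollary}

The proof in \cite{KSt} rests on smooth points and rank-one matrices, which a general $C^*$-algebra may lack. We work instead with faces of the dual ball. Section~\ref{sec:min} shows that $\Phi$ maps kernels of extreme functionals onto hyperplanes. Sections~\ref{sec:one} and~\ref{sec:phase} use this to embed $\X$ isometrically into $\M$, and Section~\ref{sec:proof} shows that the image is $\A$.

\section{Preliminaries}

Let $\X$ be a normed space, and write $x^\perp:=\{y\in\X;\;x\perp y\}$ for the outgoing neighbourhood of $x$. For $x\neq0$ and $G\subseteq\X^*$ let
$$J(x):=\{g\in\X^*;\;\|g\|=1,\ g(x)=\|x\|\},\qquad K(G):=\bigcup_{g\in G}\Ker g,$$
and let $G(x):=\{g(x);\;g\in G\}$. By James' characterization~\cite{James}, $x^\perp=K(J(x))$. We say that $g$ \emph{norms} $x$ if $|g(x)|=\|g\|\,\|x\|$. For a nonzero scalar $z$ we write $\ph z:=z/|z|$.

\begin{lemma}\label{lem:sep}
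Let $G\subseteq\X^*$ be convex and weak$^*$ compact. If a subspace $\Y$ is contained in $K(G)$, then some $g\in G$ vanishes on $\Y$.
\end{lemma}
\begin{proof}
Otherwise the restrictions $g|_\Y$, $g\in G$, form a weak$^*$ compact convex subset of $\Y^*\setminus\{0\}$. By separation, some $y\in\Y$ has $\operatorname{Re}g(y)>0$ for all $g\in G$, so $y\notin K(G)$.
\end{proof}

\begin{definition}
A \emph{support face} of $\X$ is a nonempty set of the form $G=\bigcap_{x\in S}J(x)$, where $S$ is a nonempty set of unit vectors.
\end{definition}

Support faces are weak$^*$ compact faces of the dual unit ball. Their unimodular multiples and their nonempty intersections are again support faces. The idea of recovering faces from directed families of outgoing neighbourhoods is due to Tanaka~\cite{Tan1,Tan2}. We need it in the following form.

\begin{lemma}\label{lem:faces}
\begin{itemize}
\item[(a)] Support faces satisfy $K(G_1)\subseteq K(G_2)$ if and only if $G_1\subseteq\lambda G_2$ for some $\lambda\in\TT$.
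\item[(b)] The sets $K(G)$, with $G$ a support face, are exactly the intersections of nonempty downward directed families of sets $x^\perp$, $x\ne0$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Let $K(G_1)\subseteq K(G_2)$. Lemma~\ref{lem:sep}, applied to $\Ker g$ for $g\in G_1$, gives $G_1\subseteq\TT G_2$. Choose $x$ with $G_2(x)=\{1\}$. Then $G_1(x)$ is a convex subset of $\TT$, hence a single point $\lambda$, and $G_1\subseteq\lambda G_2$. The converse is clear.

(b) By compactness, $K(\bigcap G_i)=\bigcap K(G_i)$ for every downward directed family of support faces. Given $G=\bigcap_{x\in S}J(x)$, we may replace $S$ by its convex hull. Then the family is directed, because $J(\frac{x+y}2)=J(x)\cap J(y)$ for $x,y\in S$.

Conversely, let $(x^\perp)_{x\in S}$ be directed. By (a), the compact sets $\TT J(x)$ are directed, so they have a common point $g_0$. Rescale each $x\in S$ so that $g_0(x)=\|x\|=1$. If $x,y\in S$ and $x^\perp\subseteq y^\perp$, then $J(x)\subseteq\lambda J(y)$, where $\lambda=g_0(y)=1$. Hence the faces $J(x)$ are directed, and $\bigcap_S x^\perp=K(\bigcap_SJ(x))$.
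\end{proof}

\begin{corollary}\label{cor:faces}
Let a surjection $\Phi\colon\A\to\X$ satisfy {\rm(i)} of Theorem~\ref{thm:main}. Then $\Phi(a)=0$ if and only if $a=0$. The rule $K(F)=\Phi^{-1}(K(F'))$ defines a bijection $F\leftrightarrow F'$ between the support faces of $\A$ and those of $\X$, both taken modulo $\TT$. It preserves inclusion modulo $\TT$ in both directions, and $J(a)$ corresponds to $J(\Phi(a))$.
\end{corollary}
\begin{proof}
Only zero is orthogonal to itself, and $\Phi^{-1}(\Phi(a)^\perp)=a^\perp$. Taking preimages under a surjection commutes with intersections, and it preserves and reflects inclusions. Now apply Lemma~\ref{lem:faces}.
\end{proof}

We turn to $C^*$-algebras. For $\xi,\eta\in H_\pi$ define $\omega_{\xi,\eta}(a):=\langle a_\pi\xi,\eta\rangle$; this makes sense for all $a\in\M$. Put
$$E_\pi:=\{\omega_{\xi,\eta};\;\xi,\eta\in H_\pi,\ \|\xi\|=\|\eta\|=1\},\qquad E:=\bigcup_{\pi\in\hA}E_\pi.$$
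It is well known that $E$ is the set of extreme points of the unit ball of $\A^*$. Hence every support face of $\A$ meets $E$, and every $a\in\A$ is normed by some $f\in E$.

We use Kadison's transitivity theorem \cite[2.8.3]{Dix} in the following form. Given distinct $\pi_1,\dots,\pi_n\in\hA$, bounded operators $T_i$ on $H_{\pi_i}$, and finite-dimensional subspaces of the $H_{\pi_i}$, there is $a\in\A$ such that each $a_{\pi_i}$ agrees with $T_i$ on the given subspace. If all $T_i$ are self-adjoint, $a$ can be taken self-adjoint. If all $T_i$ are unitary, $a$ can be taken to be a unitary in the unitization. In particular, the spans of the sets $E_\pi$ are linearly independent. The functionals $\omega_{\xi_i,\eta_j}$ are also linearly independent whenever the $\xi_i$ are and the $\eta_j$ are.

The next lemma is a special case of the facial theory of Akemann and Pedersen~\cite{AP}. We include a direct proof.

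\begin{lemma}\label{lem:simplex}
If $\pi_1,\dots,\pi_n\in\hA$ are distinct and $f_i\in E_{\pi_i}$, then $\conv\{f_1,\dots,f_n\}$ is a support face. In particular, the minimal support faces of $\A$ are the singletons $\{f\}$, $f\in E$.
\end{lemma}
\begin{proof}
Multiplication by a unitary of the unitization is an isometry of $\A$, so by transitivity we may assume $f_i=\omega_{\xi_i,\xi_i}$. By transitivity and functional calculus, the set
$$S:=\{e\in\A;\;0\le e\le1,\ e_{\pi_i}\xi_i=\xi_i\text{ for all }i\}$$
is nonempty. The support face defined by $S$ contains all $f_i$. Let $g$ be any of its elements. Then $g$ is a state, which we extend to the unitization.

Put $\mathcal L:=\{a\in\A;\;a_{\pi_i}\xi_i=0\text{ for all }i\}$. If $b\in\mathcal L$, $0\le b\le 1$, and $e\in S$, then $(1-b)^{1/2}e(1-b)^{1/2}$ lies in $S$ and is dominated by $1-b$. Hence $g(b)=0$. By the Cauchy-Schwarz inequality, $g$ vanishes on $\mathcal L$ and on $\mathcal L^*$.

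Suppose $f_i(a)=0$, that is, $a_{\pi_i}\xi_i\perp\xi_i$, for all $i$. Choose $p=p^*\in\A$ such that each $p_{\pi_i}$ fixes $\xi_i$ and annihilates $a_{\pi_i}\xi_i$. Then $a=pa+(1-p)a\in\mathcal L+\mathcal L^*$, so $g(a)=0$. Therefore $g=\sum c_if_i$. Evaluating at $b^*b$, where $b_{\pi_j}\xi_j=\delta_{ij}\xi_j$, gives $c_i\ge0$. Evaluating at $e\in S$ gives $\sum c_i=1$.
\end{proof}

\begin{lemma}\label{lem:weights}
Let $a,b\in\A$ and let $P,Q$ be weights with $Pa,Qb\in\A$.
\begin{itemize}
\item[(a)] $N(Pa)=N(a)$ if and only if $a$ and $Pa$ are normed by the same elements of~$E$.
\item[(b)] If $N(Pa)=N(a)$, then $a\perp b$ is equivalent to $Pa\perp Qb$.
\end{itemize}
\end{lemma}
\begin{proof}
We may assume $a\ne0$.

(a) A functional $f\in E_\pi$ norms $a$ if and only if $\pi\in N(a)$ and $|f(a)|=\|a_\pi\|$. This gives one implication. For the other, let $\pi\in N(a)$. An extreme functional of $\A/\Ker\pi$ which norms the image of $a$ lifts to some $f\in E$ which norms $a$ and vanishes on $\Ker\pi$. By assumption $f$ norms $Pa$. Since $Pa-P(\pi)a\in\Ker\pi$, we get $\|Pa\|=|f(Pa)|=P(\pi)\|a_\pi\|$, so $\pi\in N(Pa)$. The reverse inclusion is symmetric.

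(b) The compact convex planar set $J(a)(b)$ is the convex hull of its extreme points. Each of these equals $f(b)$ for an extreme point $f$ of $J(a)$. Hence
\begin{equation}\label{eq:BJ}
a\perp b\iff 0\in\conv\{f(b);\;f\in E\cap J(a)\}.
\end{equation}
By (a), $E\cap J(a)=E\cap J(Pa)$. Also, each $f(Qb)$ is a positive multiple of $f(b)$. Thus the right side of~\eqref{eq:BJ} does not change when $(a,b)$ is replaced by $(Pa,Qb)$.
\end{proof}

\section{Minimal support faces}\label{sec:min}

In this and the next two sections, $\dim\A\ge2$, $\X$ is a normed space, and $\Phi\colon\A\to\X$ is a surjection satisfying (i) of Theorem~\ref{thm:main}. For $f\in E$ choose a support face $G_f$ of $\X$ which corresponds to $\{f\}$. It is minimal, and $\Phi^{-1}(K(G_f))=\Ker f$. By minimality, $\TT G_f\cap\TT G_h=\emptyset$ whenever $f$ and $h$ are linearly independent.

In a general normed space a minimal support face may have many points. We show that each $G_f$ has only one. The case of at least two irreducible representations comes first.

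\begin{lemma}\label{lem:two}
Let $f\in E_\pi$ and $h\in E_{\pi'}$ with $\pi\ne\pi'$. Then $G_f=\{f'\}$ and $G_h=\{h'\}$ are singletons, and there is a bijection $\rho_{f,h}$ of $\TT$ such that
\begin{equation}\label{eq:phase}
\ph\frac{f'(\Phi(a))}{h'(\Phi(a))}=\rho_{f,h}\Bigl(\ph\frac{f(a)}{h(a)}\Bigr)\qquad\text{whenever }f(a)h(a)\ne0.
\end{equation}
\end{lemma}
\begin{proof}
For $\nu\in\TT$, the segment $F_\nu:=\conv\{f,\nu h\}$ is a support face by Lemma~\ref{lem:simplex}. Choose the corresponding face $F'_\nu$ so that it contains $G_f$. It then contains $\mu(\nu)G_h$ for a unique $\mu(\nu)\in\TT$. If $f(a)h(a)\neq0$, then $a\in K(F_\nu)$ if and only if $\ph(f(a)/h(a))=-\nu$. Therefore
\begin{equation}\label{eq:unique}
\text{each }x\in\X\setminus(K(G_f)\cup K(G_h))\text{ lies in exactly one of the sets }K(F'_\nu).
\end{equation}

{\bf Step 1.} \textit{The map $\mu$ is injective.}
If $\mu(\nu_1)=\mu(\nu_2)$, then the support face $F'_{\nu_1}\cap F'_{\nu_2}$ contains $G_f$ and a multiple of $G_h$. The corresponding face of $\A$ can be chosen to contain $f$ and $\kappa h$ for some $\kappa\in\TT$. It lies in a multiple of $F_{\nu_1}$ and in a multiple of $F_{\nu_2}$, which forces $\nu_1=\kappa=\nu_2$.

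{\bf Step 2.} \textit{$G_f$ and $G_h$ are singletons.}
For $\nu_1\ne\nu_2$ choose $x_j$ with $F'_{\nu_j}(x_j)=\{1\}$. Then $G_f(x_j)=\{1\}$ and $G_h(x_j)=\{\overline{\mu(\nu_j)}\}$. By Step 1, adding a linear combination of $x_1,x_2$ to a vector $x$ lets us translate the compact convex sets $G_f(x)$ and $G_h(x)$ by any two prescribed scalars.

Suppose some $G_f(x)$ is not a singleton. Translate it so that it misses $0$ and the phases of its elements cover a nondegenerate arc $I$. Since $\mu(\TT)$ is infinite, there are $\nu\ne\nu'$ and $w\in\TT$ with $-\mu(\nu)w,\,-\mu(\nu')w\in I$. Translate $G_h(x)$ so that it misses $0$ and contains a positive multiple of $w$. By convexity, $0\in F'_\nu(x)$ and $0\in F'_{\nu'}(x)$, contrary to~\eqref{eq:unique}. So $G_f=\{f'\}$, and by symmetry $G_h=\{h'\}$.

{\bf Step 3.} \textit{The map $\mu$ is surjective.}
First, $F'_\nu\subseteq V:=\Span\{f',h'\}$. Indeed, if $g\in F'_\nu\setminus V$, take $\nu'\ne\nu$ and $x$ with $g(x)=0$, $h'(x)=1$, $f'(x)=-\mu(\nu')$. Then $x\in K(F'_\nu)\cap K(F'_{\nu'})$, contrary to~\eqref{eq:unique}.

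Fix $z\in\TT$ and let $g:=f'+zh'$. Apply \eqref{eq:unique} to a vector $x$ with $f'(x)=-z$ and $h'(x)=1$. The elements of $V$ vanishing at $x$ are the multiples of $g$, so exactly one $F'_\nu$ contains a multiple of $g$. On the other hand, for any $\nu$, every unit vector $y$ in a set defining $F'_\nu$ satisfies $g(y)=1+z\overline{\mu(\nu)}$. Hence
$$\|g\|\ge|z+\mu(\nu)|,$$
with equality if and only if $F'_\nu$ contains a multiple of $g$. Since $|z+\mu(\nu)|^2=4-|z-\mu(\nu)|^2$, every $z\in\TT$ has exactly one nearest point in $\mu(\TT)$. Existence of nearest points shows that $\mu(\TT)$ is closed. Uniqueness shows that it has no complementary arc, because the midpoint of such an arc would have two nearest points.

Finally, let $f(a)h(a)\ne0$. By Step 3, the left side of~\eqref{eq:phase} equals $-\mu(\nu)$ for some $\nu$. Then $\Phi(a)\in K(F'_\nu)$, so $\ph(f(a)/h(a))=-\nu$. Thus \eqref{eq:phase} holds with $\rho_{f,h}(z):=-\mu(-z)$.
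\end{proof}

When $\hA$ is a single point we rely on a lemma about common transversals.

\begin{lemma}\label{lem:transversal}
Let $(G_t)$ be an uncountable family of support faces of $\X$ such that the sets $\TT G_t$ are pairwise disjoint. Suppose that every two-dimensional subspace of $\X^*$ which meets two of the $G_t$ meets all of them. Then $\bigcup_tG_t$ spans a two-dimensional subspace.
\end{lemma}
\begin{proof}
Let $W\subseteq\X^*$ be a finite-dimensional subspace which meets two, and hence all, of the $G_t$. Put $C_t:=G_t\cap W$. It suffices to show that $\bigcup_tC_t$ spans a two-dimensional subspace. Note that points of different $C_t$ are linearly independent, and so are two distinct points of the same $C_t$.

{\bf Step 1.} \textit{All but countably many $C_t$ are (possibly degenerate) segments.}
The sets $K_t:=\{y\in W^*;\;0\in y(C_t)\}$ are closed. By hypothesis, any two of them intersect in $Z:=\bigcap_tK_t$. So the open sets $(\operatorname{int}K_t)\setminus Z$ are pairwise disjoint, and only countably many of them are nonempty.

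Suppose $C_t$ is not a segment. Then there are $g\in C_t$ and real-linearly independent $d_1,d_2$ with $g+s_1d_1+s_2d_2\in C_t$ for all $s_1,s_2\in[-1,1]$. The real polynomial
$$q(y):=\operatorname{Im}\bigl(y(d_1)\overline{y(d_2)}\bigr)$$
is not identically zero on $W^*$. Some $y_0\in W^*$ equals $1$ on $C_t$, and adding multiples of $y_0$ does not change $q$. Hence $q$ is nonzero on a dense subset of $Y:=\{y\in W^*;\;y(g)=0\}$.

If $y\in Y$ and $q(y)\ne0$, then for every $\tilde y\in W^*$ near $y$ the equation $\tilde y(g+s_1d_1+s_2d_2)=0$ has a small real solution $(s_1,s_2)$. So $y\in\operatorname{int}K_t$. Moreover, Lemma~\ref{lem:sep} gives $Y\not\subseteq K_s$ for $s\ne t$, so $Y\setminus Z$ is nonempty and relatively open. Thus $(\operatorname{int}K_t)\setminus Z\ne\emptyset$, which proves Step 1.

{\bf Step 2.} Choose three indices, denoted $1,2,3$, for which $C_t$ is a segment. Let $e$ be an endpoint of $C_1$ and let $p\in C_2$. By hypothesis, $C_1$ and $C_3$ have the same image in the projective space of $W/\CC p$. The image of a segment is either a point or an arc whose ends are the images of its endpoints. Hence $e$ has the same image as some endpoint $e'$ of $C_3$, and so $p\in\Span\{e,e'\}$.

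Thus $C_2$ is covered by at most two two-dimensional subspaces, each containing $e$. If $C_2$ is not a point, one of them contains two points of $C_2$ and therefore equals $\Span C_2$. As $e$ was an arbitrary endpoint, $C_1\subseteq\Span C_2$. The same argument applies with $C_1$ and $C_2$ interchanged, so in every case $W_0:=\Span(C_1\cup C_2)$ is two-dimensional. If $t\ne1,2$ and $g\in C_t$, then $\Span\{g,e\}$ meets $C_2$ and so equals $W_0$. Hence all $C_t$ lie in $W_0$.
\end{proof}

By a \emph{line} we mean a subspace of $\A^*$ of the form $\{\omega_{\xi,\eta};\;\xi\in H_0\}$ or $\{\omega_{\eta,\xi};\;\xi\in H_0\}$, where $0\ne\eta\in H_\pi$ and $H_0\subseteq H_\pi$ is two-dimensional. Two functionals are \emph{collinear} if they span a line.

\begin{proposition}\label{prop:hyper}
For every $f\in E$ the face $G_f$ is a singleton $\{f'\}$. For all $a\in\A$ we have $f(a)=0$ if and only if $f'(\Phi(a))=0$, and $f$ norms $a$ if and only if $f'$ norms $\Phi(a)$.
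\end{proposition}
\begin{proof}
By Lemma~\ref{lem:two}, we may assume for the first claim that $\hA=\{\pi\}$. Then $\dim H_\pi\ge2$. Let $L$ be a line, and let $f_1,f_2,h\in L\cap E$ with $f_1,f_2$ linearly independent. From $\Ker f_1\cap\Ker f_2\subseteq\Ker h$ we get $K(G_{f_1})\cap K(G_{f_2})\subseteq K(G_h)$. So if $g_i\in G_{f_i}$, then Lemma~\ref{lem:sep}, applied to $\Ker g_1\cap\Ker g_2$, shows that $G_h$ meets $\Span\{g_1,g_2\}$.

By Lemma~\ref{lem:transversal}, the faces $G_h$, $h\in L\cap E$, span a two-dimensional space $L'$. It follows that $L$ annihilates $a$ if and only if $L'$ annihilates $\Phi(a)$, so $L'$ determines $L$. Now $f$ lies on two different lines $L_1,L_2$. Hence $G_f$ lies in the one-dimensional space $L_1'\cap L_2'$ and is a singleton. The remaining claims follow from Corollary~\ref{cor:faces}.
\end{proof}

\section{BJ isomorphisms within one irreducible representation}\label{sec:one}

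We will use each of the following elementary facts twice.

\begin{lemma}\label{lem:elem}
Let $\Gamma$ be an abelian group.
\begin{itemize}
\item[(a)] Let $n\ge3$, and let $\rho_1,\dots,\rho_n$ be bijections of $\Gamma$ such that $\prod\rho_k(z_k)=1$ whenever $\prod z_k=1$. Then the maps $\rho_k/\rho_k(1)$ all equal one automorphism of $\Gamma$.
\item[(b)] Let $c(i,a)\in\Gamma$ be defined for certain pairs $(i,a)$, in such a way that any three indices $i$ admit a common $a$. If $c(i,a)/c(j,a)$ never depends on $a$, then there are $\alpha_i\in\Gamma$ such that $c(i,a)/\alpha_i$ does not depend on $i$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) The maps $\sigma_k:=\rho_k/\rho_k(1)$ satisfy the same hypothesis, so $\sigma_j(z)\sigma_k(z^{-1})=1$ for $j\ne k$. As $n\ge3$, they all equal one map $\sigma$, and $\sigma(z)\sigma(w)=\sigma((zw)^{-1})^{-1}=\sigma(zw)$.

(b) The quotients $\delta(i,j):=c(i,a)/c(j,a)$ satisfy $\delta(i,j)\delta(j,k)=\delta(i,k)$. Fix $i_0$ and take $\alpha_i:=\delta(i,i_0)$.
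\end{proof}

The two families of lines play the role of the rows and columns of rank-one matrices in~\cite{KSt}. The next argument, however, needs no separate treatment of dimension two.

\begin{proposition}\label{prop:block}
Let $\dim H_\pi\ge2$. There exist a map $\sigma_\pi\colon\CC\to\CC$, which is the identity or complex conjugation, nonzero scalars $\lambda_\pi(a)$, and unimodular multiples $\theta(f)$ of $f'$ such that
\begin{equation}\label{eq:block}
\theta(f)(\Phi(a))=\lambda_\pi(a)\,\sigma_\pi(f(a)),\qquad f\in E_\pi,\ a\in\A.
\end{equation}
\end{proposition}
\begin{proof}
Let $R$ be the set of nonzero multiples of elements of $E_\pi$, and put $f':=(f/\|f\|)'$ for $f\in R$. Write $\CC^\times:=\CC\setminus\{0\}$.

{\bf Step 1.} \textit{A multiplicative map.}
Let $f,h\in R$ be collinear and $z\in\CC^\times$. By Proposition~\ref{prop:hyper}, $(f-zh)'$ vanishes on $\Ker f'\cap\Ker h'$ and is proportional to neither $f'$ nor $h'$. So it is a multiple of $f'-r_{f,h}(z)h'$ for some $r_{f,h}(z)\in\CC^\times$, and
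$$f(a)=zh(a)\iff f'(\Phi(a))=r_{f,h}(z)\,h'(\Phi(a)).$$
Since $\Phi$ is surjective, $r_{f,h}$ is a bijection of $\CC^\times$. Put $s_{f,h}:=r_{f,h}/r_{f,h}(1)$.

Take linearly independent $\xi_1,\xi_2$ and linearly independent $\eta_1,\eta_2$, and let $f_{ij}:=\omega_{\xi_i,\eta_j}$. The four values $f_{ij}(a)$ can be prescribed arbitrarily. So Lemma~\ref{lem:elem}(a) applies to the ratios along the cycle $f_{11},f_{12},f_{22},f_{21}$, and shows that
$$s_{f_{11},f_{12}}=s_{f_{12},f_{22}}=s_{f_{22},f_{21}}=s_{f_{21},f_{11}}$$
is multiplicative. In particular $s_{h,f}(z)=1/s_{f,h}(1/z)=s_{f,h}(z)$. The displayed equalities now show that $s_{f_{11},f_{12}}$ does not depend on $\xi_1$, that $s_{f_{11},f_{21}}$ does not depend on $\eta_1$, and that these two maps always agree. Hence all $s_{f,h}$ equal one automorphism $\sigma$ of $\CC^\times$. Put $\sigma(0):=0$.

{\bf Step 2.} \textit{Rescaling.}
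For $f\in R$ and $f(a)\ne0$ let $c(f,a):=f'(\Phi(a))/\sigma(f(a))$. If $f,h$ are collinear or proportional, then $c(f,a)/c(h,a)$ does not depend on $a$. The same follows for arbitrary $f=\omega_{\xi,\eta}$ and $h=\omega_{\xi',\eta'}$. Indeed, suppose neither vanishes at $a$ or at $b$. Since $H_\pi$ is not a union of four hyperplanes, there is $\zeta$ such that no member of the chain
$$f,\quad\omega_{\zeta,\eta},\quad\omega_{\zeta,\eta'},\quad h$$
vanishes at $a$ or at $b$, and consecutive members are collinear or proportional. By Lemma~\ref{lem:elem}(b) there are nonzero multiples $\theta(f)$ of $f'$ and nonzero scalars $\lambda_\pi(a)$ with
\begin{equation}\label{eq:pre}
\theta(f)(\Phi(a))=\lambda_\pi(a)\,\sigma(f(a)),\qquad f\in R,\ a\in\A.
\end{equation}

{\bf Step 3.} \textit{Additivity.}
For collinear $f,h$ we have $\theta(f+h)=\alpha\theta(f)+\beta\theta(h)$ for some scalars $\alpha,\beta$. By~\eqref{eq:pre}, $\sigma(z+w)=\alpha\sigma(z)+\beta\sigma(w)$ for all $z,w\in\CC$. So $\alpha=\beta=1$ and $\sigma$ is a field automorphism. With $\theta(0):=0$, formula \eqref{eq:pre} shows that $\theta$ is $\sigma$-semilinear on every line.

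{\bf Step 4.} \textit{Orthogonality.}
Let $\xi,\xi',\eta\in H_\pi$ be nonzero with $\xi\perp\xi'$. Choose $a\ne0$ normed by $\omega_{\xi,\eta}$. Then $a_\pi^*\eta\in\CC\xi$, so $\omega_{\xi',\eta}(a)=0$. Thus $\Phi(a)$ is normed by $\theta(\omega_{\xi,\eta})$ and annihilated by $\theta(\omega_{\xi',\eta})$. This gives the first of the relations
\begin{equation}\label{eq:orth}
\theta(\omega_{\xi,\eta})\perp\theta(\omega_{\xi',\eta}),\qquad \theta(\omega_{\eta,\xi})\perp\theta(\omega_{\eta,\xi'})
\end{equation}
in $\X^*$. The second is proved in the same way.

Take orthonormal $\xi_1,\xi_2$ and put $g_j:=\theta(\omega_{\xi_j,\eta})$. By~\eqref{eq:orth},
$$g_1+\sigma(t)g_2\ \perp\ \sigma(t)g_1-g_2,\qquad t\in\RR.$$
If $\sigma(t_0)\notin\RR$ for some real $t_0$, then $\sigma(\RR)\supseteq\mathbb Q+\mathbb Q\sigma(t_0)$ is dense in $\CC$. Letting $\sigma(t)\to i$, we find that the nonzero functional $g_1+ig_2$ is orthogonal to $i(g_1+ig_2)$, which is absurd. So $\sigma(\RR)\subseteq\RR$, and $\sigma_\pi:=\sigma$ is the identity or complex conjugation.

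Now $\xi\mapsto\theta(\omega_{\xi,\eta})$ and $\xi\mapsto\theta(\omega_{\eta,\xi})$ are linear or conjugate-linear, and they preserve orthogonality by~\eqref{eq:orth}. By the theorem of Blanco and Turn\v sek quoted in the introduction (after composing with a conjugation of $H_\pi$, if needed), they are multiples of isometries. Hence $\|\theta(f)\|$ is constant on $E_\pi$. Dividing $\theta$ and $\lambda_\pi$ by this constant finishes the proof.
\end{proof}

\section{Matching different representations}\label{sec:phase}

In this section we assume in addition that $\A\not\cong\CC\oplus\CC$. For $f\in E_\pi$ and $h\in E_{\pi'}$ with $\pi\ne\pi'$, put $\sigma_{f,h}:=\rho_{f,h}/\rho_{f,h}(1)$. This map does not depend on the choice of phases of $f'$ and $h'$.

\begin{lemma}\label{lem:sigma}
There is a map $\sigma$, either the identity or complex conjugation, such that $\sigma_\pi=\sigma$ whenever $\dim H_\pi\ge2$, and $\sigma_{f,h}=\sigma|_\TT$ whenever $f,h\in E$ belong to different representations.
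\end{lemma}
\begin{proof}
Call $f,h\in E$ \emph{linked} if they belong to different representations or are collinear. By Proposition~\ref{prop:block}, formula \eqref{eq:phase} also holds for collinear $f,h\in E_\pi$, with $\sigma_{f,h}=\sigma_\pi|_\TT$. If $f,h,k\in E$ are linearly independent and pairwise linked, their values can be prescribed arbitrarily. Then Lemma~\ref{lem:elem}(a) shows that
\begin{equation}\label{eq:triple}
\sigma_{f,h}=\sigma_{h,k}=\sigma_{k,f}\quad\text{is an automorphism of }\TT.
\end{equation}
Being multiplicative, $\sigma_{f,h}$ then equals $\sigma_{h,f}$, and it does not change when $f$ or $h$ is multiplied by a unimodular scalar.

{\bf Case 1.} \textit{Some $\pi_0$ has $\dim H_{\pi_0}\ge2$.}
Put $\sigma:=\sigma_{\pi_0}$. If $f\in E_{\pi_0}$ and $h\in E\setminus E_{\pi_0}$, apply \eqref{eq:triple} with $k\in E_{\pi_0}$ collinear with $f$. This gives $\sigma_{f,h}=\sigma|_\TT$. If $h,k\in E\setminus E_{\pi_0}$ are linked, apply \eqref{eq:triple} with any $f\in E_{\pi_0}$. This gives $\sigma_{h,k}=\sigma|_\TT$.

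{\bf Case 2.} \textit{All irreducible representations are one-dimensional.}
Then $\hA$ has at least three points. By \eqref{eq:triple}, $\sigma_{f,h}$ depends only on the unordered pair of representations, and it is the same for pairs which share a member. So all $\sigma_{f,h}$ equal one automorphism $\sigma$ of $\TT$. It remains to show that $\sigma$ is continuous.

Take $f,h,k$ from three different representations, and let $F'$ correspond to the support face $F:=\conv\{f,h,k\}$. Choose the phases of $f',h',k'$ so that they lie in $F'$. There is a unit vector $e$ with $F\subseteq J(e)$. Then $F'$ lies in a multiple of $J(\Phi(e))$, so $f',h',k'$ agree at $\Phi(e)$. Hence $\rho_{h,f}(1)=\rho_{k,f}(1)=1$.

Given $z\in\TT$, choose $a$ with $f(a)=1$, $h(a)=z$, $k(a)=\bar z$. The phases of $f',h',k'$ at $\Phi(a)$ are proportional to $1,\sigma(z),\overline{\sigma(z)}$. If $\operatorname{Re}\sigma(z)\le0$, then $\Phi(a)\in K(F')$ by convexity, so $a\in K(F)$ and $\operatorname{Re}z\le0$. Thus $\sigma$ maps the open right half of the circle into itself. Applying this to $z,z^2,\dots,z^n$, we see that $|\arg z|<\frac{\pi}{2n}$ implies $|\arg\sigma(z)|<\frac{\pi}{2n}$. So $\sigma$ is continuous, and $\sigma(z)=z$ or $\sigma(z)=\bar z$.
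\end{proof}

\begin{proposition}\label{prop:embed}
There exist a linear or conjugate-linear isometry $T\colon\X\to\M$, a function $\gamma\colon\A\to\TT$, and weights $P_a$ such that $T(\Phi(a))=\gamma(a)P_aa$ for all $a\in\A$. Moreover, $a$ and $P_aa$ are normed by the same elements of $E$.
\end{proposition}
\begin{proof}
Let $\sigma$ be as in Lemma~\ref{lem:sigma}. If $\dim H_\pi=1$, then $E_\pi=\TT\chi$ for a character $\chi$, and we set $\theta(z\chi):=\sigma(z)\chi'$. With suitable $\lambda_\pi(a)\ne0$, formula \eqref{eq:block} now holds for all $\pi\in\hA$, with $\sigma_\pi=\sigma$. We choose $f'=\theta(f)$ for all $f\in E$.

Let $\pi\ne\pi'$, and suppose that $a,b$ are both nonzero in both representations. Pick $f\in E_\pi$ and $h\in E_{\pi'}$ which vanish neither at $a$ nor at $b$. Comparing \eqref{eq:phase} with \eqref{eq:block} and using Lemma~\ref{lem:sigma}, we get
$$\ph\frac{\lambda_\pi(a)}{\lambda_{\pi'}(a)}=\rho_{f,h}(1)=\ph\frac{\lambda_\pi(b)}{\lambda_{\pi'}(b)}.$$
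By Lemma~\ref{lem:elem}(b), we can multiply $\theta|_{E_\pi}$ and $\lambda_\pi$ by a unimodular constant, for each $\pi$, so that $\ph\lambda_\pi(a)$ is the same for all $\pi$ with $a_\pi\ne0$. When $a_\pi=0$, the value of $\lambda_\pi(a)$ is at our disposal. So we can write $\sigma(\lambda_\pi(a))=\gamma(a)P_a(\pi)$ with $\gamma(a)\in\TT$ and $P_a(\pi)>0$.

For $x=\Phi(a)$ define $Tx:=\gamma(a)P_aa$. By~\eqref{eq:block},
$$f(Tx)=\sigma\bigl(\theta(f)(x)\bigr),\qquad f\in E.$$
So $Tx$ is a bounded family which depends only on $x$, the map $T$ is $\sigma$-semilinear, and $\|Tx\|=\sup_{f\in E}|\theta(f)(x)|$. By Proposition~\ref{prop:hyper}, $\theta(f)$ norms $x$ exactly when $f$ norms $a$. Since some $f\in E$ norms $a$, we get $\|Tx\|=\|x\|$, and the last claim follows as well.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

It remains to identify the range of $T$. For $a\in\A$, let $U(a):=\{\pi\in\hA;\;a_\pi\ne0\}$. This open subset of $\hA$ is the spectrum of the closed ideal generated by $a$ \cite[3.2.1]{Dix}. The Dauns-Hofmann theorem \cite[4.4.8]{Ped}, applied to that ideal, says that
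\begin{equation}\label{eq:DH}
(\varphi(\pi)a_\pi)_{\pi\in\hA}\in\A\quad\text{whenever }\varphi\text{ is bounded and continuous on }U(a).
\end{equation}

\begin{lemma}\label{lem:range}
In Proposition~\ref{prop:embed}, assume that $\X$ is complete or that $\A$ is unital. Then $T(\X)=\A$, and each $P_a$ is continuous on $U(a)$.
\end{lemma}
\begin{proof}
Put $\Y:=T(\X)$. This is a linear subspace of $\M$ which contains every $P_aa$. Each of its elements is normed by some $f\in E$ and has the form $Qc$, with $Q$ a weight and $c\in\A$.

{\bf Step 1.} \textit{$\A\subseteq\Y$.}
For $\|a\|=1$ let $\tilde a:=P_aa/\|P_aa\|\in\Y$. If $\|a_\pi\xi\|=1$ for a unit vector $\xi$, then $\omega_{\xi,a_\pi\xi}$ norms $a$, and hence also $\tilde a$. Therefore
\begin{equation}\label{eq:tilde}
\tilde a_\pi=a_\pi\quad\text{if }a_\pi=0\text{ or if }\|a_\pi\xi\|=1\text{ for some unit vector }\xi.
\end{equation}
In particular $\tilde u=u$ for every unitary $u$. If $\A$ is unital, it is spanned by its unitaries and we are done.

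Otherwise $\Y$ is closed. Let $b\in\A$ be positive, let $0<\varepsilon<\|b\|$, and put $p:=(b-\varepsilon)_+$. Choose continuous functions $\varphi_k\colon[0,\infty)\to[0,1]$ which vanish on $[0,\frac{\varepsilon}{k+1}]$ and equal $1$ on $[\frac\varepsilon k,\infty)$. The elements $e_k:=\varphi_k(b)$ have norm one, and they satisfy $e_kp=p$ and $e_ke_j=e_j$ for $k>j$. Fix $t\in\RR$ and set
$$v:=\exp(itp)-1\in\A,\qquad a_k:=e_k+v=\exp(itp)e_k,\qquad w_k:=\tilde a_k-\tilde e_k-v.$$
Then $\|a_k\|=1$ and $\|w_k\|\le4$. If $\pi(e_k)=0$, then $\pi(a_k)=0$. If $\pi(e_j)\ne0$ for some $j<k$, then $\pi(e_k)$ fixes a unit vector $\xi$, and $\|\pi(a_k)\xi\|=1$. In both cases \eqref{eq:tilde} gives $(w_k)_\pi=0$. So for each $\pi$ at most one of the operators $(w_k)_\pi$ is nonzero, and
$$\Bigl\|\frac1n\sum_{k=1}^n(\tilde a_k-\tilde e_k)-v\Bigr\|\le\frac4n.$$
Thus $v\in\Y$. Dividing by $it$ and letting $t\to0$ gives $p\in\Y$. Letting $\varepsilon\to0$ gives $b\in\Y$. Hence $\A\subseteq\Y$.

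{\bf Step 2.} \textit{$P:=P_a$ is continuous on $U(a)$.}
For real $t$, Step 1 gives $Pa-ta\in\Y$. So $Pa-ta=Qc$ for a weight $Q$ and some $c\in\A$, and
$$(ca^*)_\pi=\frac{P(\pi)-t}{Q(\pi)}\,a_\pi a_\pi^*,\qquad\pi\in\hA.$$
Thus $ca^*$ is self-adjoint. The sets $\{\pi\in U(a);\;P(\pi)>t\}$ and $\{\pi\in U(a);\;P(\pi)<t\}$ equal $U((ca^*)_+)$ and $U((ca^*)_-)$, so they are open.

{\bf Step 3.} \textit{$y:=Pa$ belongs to $\A$.}
If $\psi\in C_0([0,\infty))$ has compact support, then $\psi(P)P$ is bounded and continuous on $U(a)$, so $\psi(P)y\in\A$ by~\eqref{eq:DH}. Since $y$ is bounded, uniform approximation extends this to all $\psi\in C_0([0,\infty))$. Let
$$s(t):=\sup\{\|y_\pi\|;\;P(\pi)\ge t\},\qquad d:=\lim_{t\to\infty}s(t),$$
where $\sup\emptyset:=0$. The function $s$ is bounded and nonincreasing.

Suppose $d>0$. Choose a continuous function $r>s$ on $[0,\infty)$ with $r(t)\to d$ as $t\to\infty$. Then $\psi:=1-d/r$ belongs to $C_0([0,\infty))$, so
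$$z:=y-\psi(P)y=\frac{d}{r(P)}\,y\in\Y.$$
For every $\pi$ we have $\|z_\pi\|\le d\,s(P(\pi))/r(P(\pi))<d$. On the other hand $\|z\|\ge d$, because $s(t)\ge d$ for all $t$ and $d/r(t)\to1$. So no $f\in E$ norms $z$, a contradiction.

Hence $d=0$. Choose compactly supported continuous $\psi_n$ with $0\le\psi_n\le1$ and $\psi_n=1$ on $[0,n]$. Then $\|y-\psi_n(P)y\|\le s(n)\to0$, so $y\in\A$. As $a$ was arbitrary, $\Y\subseteq\A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(ii) $\Rightarrow$ (i). BJ orthogonality is homogeneous, and linear and conjugate-linear isometries preserve it in both directions. So this follows from Lemma~\ref{lem:weights}(b). Note that this implication holds for every $\A$.

(i) $\Rightarrow$ (ii). If $\A=\CC$, then no two nonzero vectors of $\X$ are orthogonal. So $\dim\X=1$ and (ii) is clear. Otherwise, Proposition~\ref{prop:embed} and Lemma~\ref{lem:range} give \eqref{eq:main} with $\Psi:=T^{-1}$, and they show that $P_aa\in\A$. Lemma~\ref{lem:weights}(a) gives $N(P_aa)=N(a)$.
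\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:class}]
Let $\Phi\colon\A\to\X$ be a BJ isomorphism. If $\A\not\cong\CC\oplus\CC$, then one of $\Psi$ and $a\mapsto\Psi(a^*)$ is a linear isometry onto $\X$. If $\A=\CC\oplus\CC$, let $f,h$ be the coordinate functionals. By Proposition~\ref{prop:hyper}, $f'$ and $h'$ are linearly independent and each $x\in\X$ is normed by one of them. So $x\mapsto(f'(x),h'(x))$ is a linear isometry of $\X$ onto $\A$. The converse is trivial. Finally, two $C^*$-algebras are linearly isometric if and only if they are Jordan $\ast$-isomorphic \cite{Kad,PS}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:prime}]
Let $\A$ be prime; the case $\A=\CC$ is trivial. Then $\A\not\cong\CC\oplus\CC$, and any two nonempty open subsets of $\hA$ intersect. By Lemma~\ref{lem:range}, $P_a$ is continuous, hence constant, on $U(a)$. So \eqref{eq:main} has the required form.

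If $\A$ is not prime, choose norm-one elements $a$ and $b$ in two closed ideals whose product is zero. Then $U(a)\cap U(b)=\emptyset$. Let $\Phi$ interchange $a+\frac b2$ and $a+\frac b3$ and fix everything else. It has the form (ii), so it is a BJ isomorphism. Suppose $\Phi=\lambda(\cdot)\Psi$ as in the statement. Since $\Phi$ fixes $2a+b$, we get $\Psi(a+\frac b2)\in\CC(2a+b)$. This contradicts $\Phi(a+\frac b2)=a+\frac b3$.
\end{proof}

\section{Concluding remarks}

The word ``Jordan'' cannot be removed from Corollary~\ref{cor:class}. Every $C^*$-algebra is isometric to its opposite, but need not be isomorphic to it~\cite{Connes}.

We now settle the one algebra excluded from Theorem~\ref{thm:main}. As in the proof of Corollary~\ref{cor:class}, the target can be identified with the algebra in such a way that $f'=f$ and $h'=h$ for the coordinate functionals.

\begin{example}
Let $\A=\X=\CC\oplus\CC$, identified as above. By~\eqref{eq:BJ}, $a\perp b$ holds exactly when one of the following does:
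\begin{itemize}
\item $a=0$, or $b$ vanishes at a coordinate where $a$ attains its norm;
\item $|a_1|=|a_2|\ne0$, $b_1b_2\ne0$, and $\ph(b_1/b_2)=-\ph(a_1/a_2)$.
\end{itemize}
If a surjection $\Phi$ satisfies (i), then by Proposition~\ref{prop:hyper} and Lemma~\ref{lem:two}, $a$ and $\Phi(a)$ vanish at the same coordinates and attain their norms at the same coordinates, and
$$\ph\frac{\Phi(a)_1}{\Phi(a)_2}=\rho\Bigl(\ph\frac{a_1}{a_2}\Bigr),\qquad a_1a_2\ne0,$$
for a bijection $\rho$ of $\TT$. From $(z,1)\perp(-z,1)$ we get $\rho(-z)=-\rho(z)$. Conversely, the criterion above shows that every surjection with these properties satisfies (i).

Every such $\rho$ occurs: multiply $a_1$ by $\rho(z)/z$, where $z=\ph(a_1/a_2)$, whenever $a_1a_2\neq0$. The maps \eqref{eq:main}, however, only produce $\rho(z)=cz^{\pm1}$. So Theorem~\ref{thm:main} fails for $\CC\oplus\CC$. The last example in~\cite{KSt} is the case where $\rho$ interchanges $i$ and $-i$.
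\end{example}

For nonunital algebras, completeness of the target is essential.

\begin{example}
Let $\A=c_0$, and let $\X$ be $\ell_1$ with the supremum norm. Call $a,b\in c_0$ equivalent if $b=Pa$ for some weight $P$ and $N(a)=N(b)$. For $a\ne0$ the set $N(a)$ is finite, and the remaining coordinates can be shrunk at will. So every nonzero class, as well as its intersection with $\ell_1$, has the cardinality of the continuum. Hence there is a bijection $c_0\to\ell_1$ which maps each class into itself. By Lemma~\ref{lem:weights}(b) it is a BJ isomorphism from $\A$ onto $\X$, although $\X$ is not complete.
\end{example}

Lastly, in infinite dimensions the weights cannot be replaced by central elements, even when the algebra is unital.

\begin{example}
On $\A=C([0,1])$, let $\Phi$ interchange the functions $t$ and $t^2$ and fix all others. By Theorem~\ref{thm:main}, $\Phi$ is a BJ isomorphism. In any representation \eqref{eq:main} of $\Phi$, the Banach-Stone theorem shows that $\Psi$ is a weighted composition operator, possibly followed by conjugation. Comparing the zeros of the fixed functions $t-s$, $0<s\le1$, we see that $|\Psi(a)|=|a|$ for all $a\in\A$. So the weight attached to $t^2$ equals $1/t$ for $t>0$, and it is unbounded.
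\end{example}

\begin{thebibliography}{99}

\bibitem{AP} C.~A. Akemann and G.~K. Pedersen, Facial structure in operator algebra theory, \emph{Proc. London Math. Soc. (3)} 64 (1992), 418--448.

\bibitem{AGKRZ} Lj. Aramba\v si\'c, A. Guterman, B. Kuzma, R. Raji\'c, and S. Zhilina, What does Birkhoff-James orthogonality know about the norm?, arXiv:2109.09414.

\bibitem{BT} A. Blanco and A. Turn\v sek, On maps that preserve orthogonality in normed spaces, \emph{Proc. Roy. Soc. Edinburgh Sect. A} 136 (2006), 709--716.

\bibitem{Connes} A. Connes, A factor not anti-isomorphic to itself, \emph{Ann. of Math. (2)} 101 (1975), 536--554.

\bibitem{Dix} J. Dixmier, \emph{$C^*$-algebras}, North-Holland, Amsterdam, 1977.

\bibitem{IT} D. Ili\v sevi\'c and A. Turn\v sek, Nonlinear Birkhoff-James orthogonality preservers in smooth normed spaces, \emph{J. Math. Anal. Appl.} 511 (2022).

\bibitem{James} R.~C. James, Orthogonality and linear functionals in normed linear spaces, \emph{Trans. Amer. Math. Soc.} 61 (1947), 265--292.

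\bibitem{Kad} R.~V. Kadison, Isometries of operator algebras, \emph{Ann. of Math. (2)} 54 (1951), 325--338.

\bibitem{Kol} A. Koldobsky, Operators preserving orthogonality are isometries, \emph{Proc. Roy. Soc. Edinburgh Sect. A} 123 (1993), 835--837.

\bibitem{KSi} B. Kuzma and S. Singla, Birkhoff-James classification of finite-dimensional $C^*$-algebras, arXiv:2411.15273.

\bibitem{KSt} B. Kuzma and S. Stefanovi\'c, Isomorphisms of Birkhoff-James orthogonality on finite-dimensional $C^*$-algebra, arXiv:2502.07913.

\bibitem{KST} B. Kuzma, S. Stefanovi\'c, and R. Tanaka, On preservers of strong Birkhoff-James orthogonality between $C^*$-algebras, arXiv:2510.24308.

\bibitem{PS} A.~L.~T. Paterson and A.~M. Sinclair, Characterisation of isometries between $C^*$-algebras, \emph{J. London Math. Soc. (2)} 5 (1972), 755--761.

\bibitem{Ped} G.~K. Pedersen, \emph{$C^*$-algebras and their automorphism groups}, Academic Press, London, 1979.

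\bibitem{Tan1} R. Tanaka, Nonlinear equivalence of Banach spaces based on Birkhoff-James orthogonality, \emph{J. Math. Anal. Appl.} 505 (2022).

\bibitem{Tan2} R. Tanaka, Nonlinear equivalence of Banach spaces based on Birkhoff-James orthogonality, II, \emph{J. Math. Anal. Appl.} 514 (2022).

\bibitem{TanReal} R. Tanaka, On Birkhoff-James orthogonality preservers between real non-isometric Banach spaces, \emph{Indag. Math.} 33 (2022).

\bibitem{TanAb} R. Tanaka, A Banach space theoretical characterization of abelian $C^*$-algebras, \emph{Proc. Amer. Math. Soc. Ser. B} 10 (2023).

\end{thebibliography}

\end{document}
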